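\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Small spherical designs of odd strength are antipodal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, in every dimension, a spherical design of odd strength
$t\ge5$ is antipodal as soon as its size is within an explicit factor,
depending only on $t$, of the Delsarte--Goethals--Seidel bound. For
$t=5$ and $t=7$ the factors are $7/6$ and $9/8$, and no larger factors
work in all dimensions. We then show that a $7$-design in $S^2$ has at
least $24$ points, so that McLaren's improved snub cube is optimal.
\end{abstract}

\section{Introduction}

Write $S^d$ for the unit sphere of $\R^{d+1}$ and $\mu_d$ for its
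rotation invariant probability measure. Points
$x_1,\ldots,x_N\in S^d$, not necessarily distinct, form a
{\it spherical $t$-design} if
$$
\frac1N\sum_{i=1}^NP(x_i)=\int_{S^d}P\,d\mu_d
$$
whenever $P$ is a polynomial of degree at most $t$. Let $N(d,t)$ be
the least $N$ for which this is possible. A design is {\it antipodal}
if $x$ and $-x$ occur in it equally often for every $x$.

For odd strength $t=2k+1$, Delsarte, Goethals, and Seidel~\cite{DGS}
showed that
\begin{equation}\label{fisher}
N\ge 2D,\qquad\text{where}\quad D:=\binom{d+k}{d},
\end{equation}
and that a design with $N=2D$, called {\it tight}, is antipodal. For
$d\ge2$ tight designs are very rare~\cite{BD1,BD2}. On the other hand,
Bondarenko, Radchenko, and Viazovska~\cite{BRV} proved that
\eqref{fisher} has the right order of magnitude when $d$ is fixed and
$t\to\infty$. They asked how far $N(d,t)$ is from the tight bound, and
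pointed out that exact values are hard to obtain even in the smallest
cases.

An antipodal design integrates all odd polynomials automatically, so
one expects a design of odd strength that is close to the bound
\eqref{fisher} to be antipodal too. The general results known so far
concern a consequence of antipodality, namely that $N$ is even.
Boyvalenkov, Danev, and Nikova~\cite{BDN} proved that for fixed $k$
and $d\to\infty$ an odd $N$ must satisfy
\begin{equation}\label{bdn}
N\ge\bigl(1+2^{1/(2k+1)}-o(1)\bigr)D .
\end{equation}
Their method, refined in \cite{BBKS,BS} and other papers, estimates
the extreme inner products of the design and derives a parity
obstruction from them. It does not produce exactly opposite points.

Two small cases have been settled very recently. The value $N(2,4)=12$
was found in \cite{SS,GN}. Cheng and Yu~\cite{CY} proved that
$N(3,5)=24$ and classified the optimal designs, confirming a
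conjecture of Cohn, Conway, Elkies, and Kumar~\cite{CCEK}. The first
step of their classification is to show that these particular designs
are antipodal.

In this paper we prove antipodality in all dimensions and for all odd
strengths $t\ge5$, in a range of sizes proportional to the
bound~\eqref{fisher}. Our tools come from additive combinatorics. For
a finite set $Y$ and subspaces $U,V\subset\R^Y$, let $UV$ be the span
of the pointwise products $uv$ with $u\in U$, $v\in V$. A subspace has
{\it full support} if its elements have no common zero. We use the
following linear version of Kneser's theorem, due to Mirandola and
Z\'emor~\cite{MZ} (see also Beck and Lecouvey~\cite{BL}).

\medskip\noindent
{\sc Theorem A. }{\it Let $U,V\subset\R^Y$ be subspaces with full
support. If the only functions $f$ with $f\cdot UV\subset UV$ are the
constants, then
$$\dim UV\ge\dim U+\dim V-1.$$}

Put
\begin{equation}\label{gamma}
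\gamma_2:=\frac43,\qquad\gamma_3:=\frac54,\qquad
\gamma_k:=2^{1/(k+1)}\quad\text{for }k\ge4 .
\end{equation}

\begin{theorem}\label{main}
Let $d\ge1$ and $k\ge2$. Every spherical $(2k+1)$-design in $S^d$ with
fewer than $(1+\gamma_k)\binom{d+k}{d}$ points is antipodal.
\end{theorem}

Compared with \eqref{bdn}, the excess over $2D$ is roughly doubled,
there is no error term, and even values of $N$ are covered. For
example, a design that is not antipodal has
\begin{align*}
N&\ge\tfrac76(d+1)(d+2)&&\text{if }t=5,\\
N&\ge\tfrac38(d+1)(d+2)(d+3)&&\text{if }t=7.
\end{align*}
For $d=1$ these two bounds are attained by the regular polygons with
$7$ and $9$ vertices.

The smallest odd strength for which $N(2,t)$ is not given by a tight
design is $t=7$. In 1963 McLaren~\cite{McL} found a $7$-design of $24$
points in $S^2$, the improved snub cube. The computations of Hardin
and Sloane~\cite{HS} suggest that no smaller one exists, but we know
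of no earlier proof. Theorem~\ref{main} leads to one.

\begin{theorem}\label{snub}
$N(2,7)=24$.
\end{theorem}

These results do not settle the main asymptotic questions of the
subject. Theorem~\ref{main} is meant for fixed $t$, and it says
nothing about the conjecture $N(2,t)\le\frac12t^2+o(t^2)$
of~\cite{HS}. We also do not know whether $\gamma_k$ can be replaced
by $(k+2)/(k+1)$ for $k\ge4$, as the regular polygons suggest.

Section 2 reduces Theorem~\ref{main} to a statement about the growth
of products of subspaces. Section 3 collects the auxiliary
inequalities. Theorems \ref{main} and \ref{snub} are proved in
Sections 4 and 5.

\section{Preliminaries and the main idea}

Let $\F_j$ be the space of real forms (homogeneous polynomials) of
degree $j$ in $d+1$ variables, with the inner product of $L^2(\mu_d)$.
Thus $\dim\F_k=D$. For a finite set $Y\subset S^d$, let $H_Y(j)$ be
the dimension of the restriction of $\F_j$ to $Y$.

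For $x\in S^d$ let $G_x\in\F_k$ be the form with $(G_x,P)=P(x)$ for
all $P\in\F_k$. By rotation invariance, $(G_x,G_x)=D$. If
$x_1,\ldots,x_N$ is a $2k$-design, then
\begin{equation}\label{frame}
\sum_{i=1}^N(G_{x_i},P)\,G_{x_i}=NP\qquad\text{for all }P\in\F_k,
\end{equation}
as one sees by taking the inner product with any $Q\in\F_k$. This
limits the number of points that can lie on a subvariety.

\begin{lemma}\label{mass}
Let $x_1,\ldots,x_N$ be a $2k$-design in $S^d$.

{\rm(i)} If $x_i\in Y$ for $n$ indices $i$, then $nD\le N H_Y(k)$.

{\rm(ii)} No nonzero $P\in\F_k$ vanishes at all $x_i$. If a nonzero
$P\in\F_k$ vanishes at all $x_i\notin\{z,-z\}$ for some $z$, then $D$
divides $N$.
\end{lemma}

\begin{proof}
The $n$ terms of \eqref{frame} with $x_i\in Y$ define a positive
semidefinite operator on $\F_k$. It has trace $nD$, rank at most
$H_Y(k)$, and eigenvalues at most $N$. This proves (i). The first part
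of (ii) is clear from \eqref{frame}. In the second part $P(z)\ne0$,
and \eqref{frame} becomes $nP(z)G_z=NP$, where $n$ counts the indices
with $x_i=\pm z$. Evaluating at $z$ gives $nD=N$.
\end{proof}

Let $Y\subset S^d$ be a nonempty finite set with no two opposite
points. We call $Y$ {\it $m$-dependent} if there are nonzero real
numbers $a_y$ such that
\begin{equation}\label{dep}
\sum_{y\in Y}a_yP(y)=0\qquad\text{for all }P\in\F_m .
\end{equation}
Suppose that a $(2k+1)$-design is not antipodal, and let $\nu(x)$ be
the multiplicity of $x$ in it. Odd forms have integral zero, so
\begin{equation}\label{unpaired}
Y=\{y:\ \nu(y)>\nu(-y)\}
\end{equation}
is $(2k+1)$-dependent, with $a_y=\nu(y)-\nu(-y)$.

For any $(2k+1)$-dependent set $Y$, the restrictions of $\F_k$ and
$\F_{k+1}$ are orthogonal with respect to the nondegenerate bilinear
form $\sum_ya_yf(y)g(y)$ on $\R^Y$. Hence
\begin{equation}\label{cb}
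H_Y(k)+H_Y(k+1)\le|Y| .
\end{equation}
This is a classical inequality of Cayley--Bacharach type;
see~\cite{GKR}. Our main step is to show that every $(2k+1)$-dependent
set also satisfies
\begin{equation}\label{growth}
H_Y(k+1)\ge\gamma_kH_Y(k).
\end{equation}
Theorem~\ref{main} follows at once. Indeed, for the set
\eqref{unpaired}, inequalities \eqref{cb}, \eqref{growth} and
Lemma~\ref{mass}(i) give
\begin{equation}\label{chain}
(1+\gamma_k)H_Y(k)\le|Y|\le\frac ND\,H_Y(k),
\end{equation}
and so $N\ge(1+\gamma_k)D$.

To approach \eqref{growth}, let $Y$ be $m$-dependent, choose a linear
form $\ell$ with no zero in $Y$, and put
\begin{equation}\label{E}
E:=\{(P/\ell)|_Y:\ P\in\F_1\}\subset\R^Y .
\end{equation}
This space contains the constants. It separates the points of $Y$,
because the vectors $y/\ell(y)$ are distinct. Its powers
$E\subset E^2\subset\cdots$ satisfy $\dim E^j=H_Y(j)$, and
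\eqref{dep} says that
\begin{equation}\label{b}
\sum_{y\in Y}b_yf(y)=0\quad\text{for all }f\in E^m,
\qquad\text{where }b_y:=a_y\ell(y)^m\ne0 .
\end{equation}
The idea is to treat the spaces $E^j$ like iterated sumsets. By
Kneser's theorem the dimension should almost double between $E^k$ and
$E^{2k}$. By Pl\"unnecke's inequality, slow growth in the first of
these $k$ steps forces slow growth in all of them. So the first step
cannot be too small. The dimension $d$ plays no role in this argument.

\section{Auxiliary results}

We begin with the linear form of Pl\"unnecke's inequality. The proof
is that of Petridis~\cite{Pet}, which Lecouvey~\cite{Lec} carried over
to vector spaces. We include it because $\R^Y$ has zero divisors.

\begin{lemma}\label{plun}
Let $E,U\subset\R^Y$ be subspaces with $1\in E$. Suppose that
$\dim EU=\kappa\dim U$, and that $\dim EU'\ge\kappa\dim U'$ for every
subspace $U'\subset U$. Then $\dim E^jU\le\kappa^j\dim U$ for all
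$j\ge1$.
\end{lemma}

\begin{proof}
It suffices to show that $\dim EUV\le\kappa\dim UV$ for every subspace
$V$ containing $1$, and to apply this to $V=E,E^2,\ldots$ Such a space
$V$ has a basis $v_1,\ldots,v_n$ of nowhere vanishing functions. Put
$V_0=0$ and
$$
V_i:=\operatorname{span}(v_1,\ldots,v_i),\qquad
U_i:=\{f\in U:\ v_if\in UV_{i-1}\}.
$$
Multiplication by $v_i$ is injective, so
$$
\dim UV_i-\dim UV_{i-1}=\dim U-\dim U_i .
$$
The space $v_iEU_i$ lies in both $v_iEU$ and $EUV_{i-1}$. Therefore
$$
\dim EUV_i-\dim EUV_{i-1}\le\dim EU-\dim EU_i
\le\kappa(\dim U-\dim U_i).
$$
Summing over $i$ finishes the proof.
\end{proof}

The remaining results of this section are needed only for
Theorem~\ref{snub}. An $m$-dependent set is {\it minimal} if none of
its proper subsets is $m$-dependent. Every $m$-dependent set contains
a minimal one.

\begin{lemma}\label{super}
If $Y$ is a minimal $m$-dependent set, then $H_Y(m)=|Y|-1$ and
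$$
H_Y(i+j)\ge H_Y(i)+H_Y(j)-1\qquad\text{for }i,j\ge1,\ i+j\le m .
$$
\end{lemma}

\begin{proof}
Two independent linear relations among the values of $\F_m$ on $Y$
would have a nonzero combination with smaller support. Hence $E^m$ is
exactly the hyperplane \eqref{b}. If $fE^{i+j}\subset E^{i+j}$, then
$fE^m\subset E^m$. So the vector $(f(y)b_y)_y$ is a multiple of
$(b_y)_y$, and $f$ is constant. Now apply Theorem A to $E^i$ and
$E^j$.
\end{proof}

By a {\it conic} we mean the zero set in $S^2$ of a nonzero quadratic
form. The following consequence is well known.

\begin{corollary}\label{plane}
Let $m\ge2$, and let $Y\subset S^2$ be a minimal $m$-dependent set
with $|Y|\le2m+2$. Then $Y$ consists either of $m+2$ points of a great
circle or of $2m+2$ points of a conic.
\end{corollary}

\begin{proof}
Suppose that $Y$ lies on a great circle. Binary forms of degree $m$
take arbitrary values at $m+1$ pairwise nonproportional vectors and
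are determined by these values, so $|Y|=m+2$. Otherwise $H_Y(1)=3$,
and Lemma~\ref{super} gives $H_Y(2)\ge5$ and
$$
|Y|-1=H_Y(m)\ge H_Y(2)+2(m-2).
$$
Hence $|Y|=2m+2$ and $H_Y(2)=5<\dim\F_2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Section 2, it remains to prove \eqref{growth}. Call a function on
$Y$ a {\it spike} if it is nonzero at exactly one point. If $Y$ is
$(2k+1)$-dependent and $E$ is given by \eqref{E}, then \eqref{b} shows
that $E^{2k}\subset E^{2k+1}$ contains no spike. So \eqref{growth} is
the case $U=E^k$ of the next lemma.

\begin{lemma}\label{key}
Let $k\ge2$, let $Y$ be a finite set, and let $E\subset\R^Y$ be a
subspace that contains $1$ and separates points. Let $U\subset E^k$ be
a nonzero subspace such that $E^kU$ contains no spike. Then
$$\dim EU\ge\gamma_k\dim U.$$
\end{lemma}

\begin{proof}
Suppose that the lemma fails for some $k$. Choose a counterexample
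$(Y,E,U)$ with $|Y|$ as small as possible and, subject to this, with
$\dim U$ as small as possible. Put
$$
u:=\dim U,\qquad \kappa:=\frac{\dim EU}{u}<\gamma_k,\qquad W:=E^kU .
$$
Every nonzero proper subspace of $U$ satisfies the hypotheses of the
lemma and is not a counterexample. Hence
\begin{equation}\label{stable}
\dim EU'\ge\kappa\dim U'\qquad\text{for all subspaces }U'\subset U,
\end{equation}
and Lemma~\ref{plun} gives
\begin{equation}\label{upper}
\dim W\le\kappa^ku .
\end{equation}

Next we check that Theorem A applies to $E^k$ and $U$. We claim that
there is no proper subset $S$ of $Y$ with
\begin{equation}\label{split}
U|_S\ne0\qquad\text{and}\qquad 1_S\,W\subset W,
\end{equation}
where $1_S$ is the indicator function of $S$. Suppose that $S$ is such
a set. The space $E|_S$ contains $1$ and separates the points of $S$,
and $U|_S\subset(E|_S)^k$. A spike in $(E|_S)^k\,U|_S=W|_S$, extended
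by zero, would be a spike in $1_SW\subset W$. Thus $(S,E|_S,U|_S)$
satisfies the hypotheses of the lemma. Let $U_0$ be the space of
functions in $U$ that vanish on $S$. All functions in $EU_0$ vanish on
$S$ too, so by \eqref{stable}
\begin{align*}
\dim\bigl(E|_S\,U|_S\bigr)&\le\dim EU-\dim EU_0\\
&\le\kappa(u-\dim U_0)=\kappa\dim U|_S .
\end{align*}
This is a counterexample on a smaller set, and the claim is proved.

The set of points at which $U$ does not vanish identically satisfies
\eqref{split}. It is therefore all of $Y$, that is, $U$ has full
support. Now let $fW\subset W$. The indicator function of a nonempty
level set $S$ of $f$ is a polynomial in $f$, so $S$ satisfies
\eqref{split}. Hence $S=Y$ and $f$ is constant. Since $U\subset E^k$,
Theorem A yields
$$
\dim W\ge\dim E^k+u-1\ge2u-1 .
$$
Together with \eqref{upper} this gives
\begin{equation}\label{kappa}
\kappa^k\ge2-\frac1u .
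\end{equation}

Write $\kappa=1+r/u$, where $r=\dim EU-u$ is a nonnegative integer. If
$r=0$, then $EU=U$ and $EW=W$, so $E$ consists of constants. As $E$
separates points, $|Y|=1$, and then $W$ contains a spike. Thus
$r\ge1$.

If $k\ge4$, then \eqref{kappa} gives
$$
\kappa^{k+1}\ge\Bigl(1+\frac1u\Bigr)\Bigl(2-\frac1u\Bigr)\ge2,
$$
which contradicts $\kappa<\gamma_k$.

If $k=2$ or $k=3$, then $\kappa<\gamma_k$ means that $(k+1)r<u$, and
hence $(k+1)r\le u-1$. Put $s:=1-1/u\in(0,1)$. Then
$\kappa\le1+s/(k+1)$, and \eqref{kappa} implies
$$
\varphi(s):=\Bigl(1+\frac{s}{k+1}\Bigr)^k-1-s\ge0 .
$$
But $\varphi$ is convex on $[0,1]$, $\varphi(0)=0$, and
$\varphi(1)<0$, because $(4/3)^2<2$ and $(5/4)^3<2$. So
$\varphi(s)<0$. This contradiction proves Lemma~\ref{key}, and with it
Theorem~\ref{main}.
\end{proof}

\section{Proof of Theorem \ref{snub}}

Here $d=2$, $k=3$, and $D=10$. A $7$-design with $24$ points
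exists~\cite{McL,HS}, and by Theorem~\ref{main} a $7$-design with at
most $22$ points is antipodal. It is therefore enough to prove the
following two lemmas. The proof of the first uses the duality that
goes back to Mimura~\cite{Mim} and an irreducibility argument;
compare~\cite{GN}, where both are used for even strength.

\begin{lemma}
An antipodal $7$-design in $S^2$ has at least $24$ points.
\end{lemma}

\begin{proof}
Let the design be $\pm x_1,\ldots,\pm x_n$. By \eqref{fisher} we only
have to exclude $n=10$ and $n=11$. Put $s_j:=\langle x_1,x_j\rangle$.
Integrating $\langle x_1,x\rangle^2$ we get
\begin{equation}\label{second}
\sum_{j=2}^ns_j^2=\frac n3-1 .
\end{equation}
On $S^2$ the space $\F_3$ is the sum of the spherical harmonics of
degrees $1$ and $3$. By the addition formula,
$$
(G_x,G_y)=K(\langle x,y\rangle),\qquad
K(s):=\tfrac12(35s^3-15s).
$$
By \eqref{frame}, the Gram matrix $A$ of $G_{x_1},\ldots,G_{x_n}$ is
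$n$ times an orthogonal projection of rank $10$.

If $n=10$, then $A=10I$, so $s_j^2\in\{0,3/7\}$ for $j\ge2$. This
contradicts \eqref{second}, since $7/3$ is not an integer multiple of
$3/7$.

If $n=11$, then $A=11I-vv^T$ for some vector $v$. The diagonal entries
of $A$ equal $10$, so $v_i=\pm1$. Replacing some $x_i$ by $-x_i$, we
may assume that all $v_i=1$. Then $s_2,\ldots,s_{11}$ are roots of
$35s^3-15s+2$. This cubic is irreducible over $\mathbb Q$, by
Eisenstein's criterion at $5$ for the reversed polynomial, and the
squares of its roots sum to $6/7$. So the average of each $s_j^2$ over
the Galois group is $2/7$. Averaging \eqref{second} gives $20/7=8/3$,
which is false.
\end{proof}

\begin{lemma}
There is no $7$-design with $23$ points in $S^2$.
\end{lemma}

\begin{proof}
Let $X$ be such a design. Counting points with multiplicity, we have
three restrictions.

\medskip
(a) {\it A pair $\{z,-z\}$ contains at most $2$ points of $X$, and a
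great circle contains at most $9$.}

(b) {\it No nonzero cubic form vanishes on all of $X\setminus\{z,-z\}$,
for any $z$.}

(c) {\it A conic contains at most $15$ points of $X$.}

\medskip\noindent
Statements (a) and (b) follow from Lemma~\ref{mass}. For (c), let $q$
be a nonzero quadratic form, and suppose that the part $X_q$ of $X$
where $q\ne0$ has at most $7$ points. It does not lie on a great
circle, since otherwise $q$ times a linear form would violate (b). We
have $\sum_{x\in X_q}q(x)P(x)=0$ for all $P\in\F_5$. If $X_q$ were not
antipodal, it would thus contain a $5$-dependent set, and by
Corollary~\ref{plane} all its $7$ points would lie on a great circle.
So $X_q$ is antipodal and lies on at most three lines through the
origin. The product of $q$ and a linear form vanishing on two of these
lines violates (b). This proves (c).

Since $23$ is odd, $X$ is not antipodal, and so it contains a minimal
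$7$-dependent set $Y$. Put $h:=H_Y(3)\le10$. As in \eqref{chain},
$$
\frac94\,h\le|Y|\le\frac{23}{10}\,h ,
$$
which leaves only
$$
(h,|Y|)=(4,9),\ (7,16),\ (8,18),\ (10,23).
$$

If $|Y|=16$, then $Y$ lies on a conic by Corollary~\ref{plane},
contrary to (c). If $|Y|=18$, then Lemma~\ref{super} and \eqref{cb}
give $2H_Y(2)-1\le H_Y(4)\le10$. Hence $H_Y(2)\le5$, and again $Y$
lies on a conic.

If $|Y|=23$, then $X=Y$ determines $23$ distinct points of the
projective plane. By \eqref{cb}, $H_Y(4)\le13=\dim\F_4-2$, so two
linearly independent quartic forms vanish on $X$. Let $p$ be their
greatest common divisor, of degree $c\le3$. By B\'ezout's theorem,
$p\ne0$ at no more than $(4-c)^2$ points of $X$. This is impossible
for $c=0$, and for $c=1,2,3$ it contradicts (a), (c), and (b),
respectively.

There remains the case $|Y|=9$. By Corollary~\ref{plane}, $Y$ lies on
a great circle, which we take to be $\xi_3=0$ in coordinates
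$x=(\xi_1,\xi_2,\xi_3)$. By (a), the other $14$ points of $X$ lie off
this circle. Denote them by $X'$. Then
$$
\sum_{x\in X'}\xi_3\,P(x)=0\qquad\text{for all }P\in\F_6 .
$$
If $X'$ were not antipodal, it would contain a minimal $6$-dependent
set. By Corollary~\ref{plane}, either $8$ points of $X'$ would lie on
a second great circle, or all of $X'$ would lie on a conic $q=0$. In
the first case the two circles form a conic with at least $17$ points
of $X$, contrary to (c). In the second case the cubic $\xi_3q$
violates (b). So $X'$ consists of $7$ antipodal pairs.

Write $w=\xi_1+i\xi_2$. Odd polynomials of degree at most $7$ sum to
zero over $X$ and over $X'$, hence also over $Y$. So the nine numbers
$w(y)$, $y\in Y$, have vanishing power sums of orders $1,3,5,7$. By
Newton's identities, their elementary symmetric functions
$e_1,e_3,e_5,e_7$ vanish. Since $|w(y)|=1$, we have
$e_{9-j}=e_9\overline{e_j}$, so $e_2,e_4,e_6,e_8$ vanish as well. Thus
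$Y$ is a regular $9$-gon. Summation over $Y$ and summation over $X$
are then both invariant under rotations about the $\xi_3$-axis, on
polynomials of degree at most $7$. Therefore the Hermitian form
$$
B(P,Q):=\sum_{x\in X'}P(x)\overline{Q(x)}
$$
on complex cubic forms is invariant under these rotations. It is
positive semidefinite, and its rank is at most $7$ because $X'$
consists of $7$ antipodal pairs.

On the sphere, the space of complex cubic forms is the sum of the
seven spaces
$$
\langle w^3\rangle,\ \ \langle\overline w^3\rangle,\ \
\langle w^2\xi_3\rangle,\ \ \langle\overline w^2\xi_3\rangle,\ \
\langle w,w\xi_3^2\rangle,\ \
\langle\overline w,\overline w\xi_3^2\rangle,\ \
\langle\xi_3,\xi_3^3\rangle .
$$
The rotations act on them by different characters, so they are
mutually orthogonal for $B$. By (a), some point of $X'$ has
$w\xi_3\ne0$, so $B$ is nonzero on each of them. Hence $B$ has rank
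exactly one on each. For the last space this means that $\xi_3^2$
takes a constant value $\lambda$ on $X'$. As $\xi_3=0$ on $Y$, the
design property gives
$$
\frac35=\frac{\int\xi_3^4\,d\mu_2}{\int\xi_3^2\,d\mu_2}=\lambda
=\frac{\int\xi_3^6\,d\mu_2}{\int\xi_3^4\,d\mu_2}=\frac57 .
$$
This contradiction proves the lemma and Theorem~\ref{snub}.
\end{proof}

\end{document}
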